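\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Spc}{\mathsf{Spc}}

\newcommand{\T}{\mathsf T}
\newcommand{\Sub}{\mathsf S}
\newcommand{\R}{\mathsf R}
\newcommand{\cP}{\mathcal P}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xto}{\xrightarrow}

\title{A short proof of the Steen--Stevenson theorem on strong generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Steen and Stevenson: if the Balmer spectrum of an essentially small rigid tensor triangulated category is connected, then every strongly generated thick tensor ideal is zero or the whole category. The proof exhibits the complement of the support of a strong generator as the support of a single cone.
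\end{abstract}

\maketitle

\section{Introduction}

A generator of a triangulated category is strong if there is a uniform bound on the number of cones needed to reach any other object. The representability theorems of Bondal--Van den Bergh \cite{bvdb} and Rouquier \cite{rouquier} show that such a bound has considerable force, and there are accordingly many categories in which few thick subcategories have one. Results of this kind for bounded derived categories of modules are due to Oppermann--\v{S}\v{t}ov\'{\i}\v{c}ek \cite{os} and Elagin--Lunts \cite{el}.

Steen and Stevenson \cite[Theorem~4.1]{ss} proved that, in an essentially small rigid tensor triangulated category with connected spectrum, a strongly generated thick tensor ideal must be zero or everything. Their proof, the only one we know of in this generality, passes to the idempotent completion, shows that certain cohomological functors are locally finitely presented, and applies Rouquier's representability theorem to get a right adjoint to the inclusion of the ideal. A decomposition theorem of Stevenson \cite[Appendix]{biks} then disconnects the spectrum. We prove the same statement, Theorem~\ref{thm:main} below, with none of these four steps. Beyond the basic properties of triangles and Verdier quotients, we quote only two standard facts on the existence of prime ideals.

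The idea is that an equation $r^n=r^{n+1}h$ in a commutative ring splits the Zariski spectrum into $V(r)$ and $V(1-rh)$. Section~\ref{sec:ring} shows how a strong generator leads to such an equation. In Section~\ref{sec:main} we repeat the computation in an arbitrary rigid category, with $r$ replaced by the fibre of a coevaluation map.

The tools are not new. The computation for rings is a special case of the annihilator argument of \cite[Section~3]{ss}; see also \cite[Section~3]{el}. The tensor powers of the fibre of a unit map form the Adams tower, and Balmer \cite{balmer18} has used this tower for the coevaluation map to study spectra. Our one lemma records two familiar properties of it \cite[Section~2.4]{mathew}, one of which is a version of the ghost lemma \cite{christensen}; we include the proof. Extracting an endomorphism from two successive approximations is in the spirit of Neeman's construction of adjoints from precovers \cite[Section~1]{neeman}. What we add is the observation that one factorization in this tower already yields an object with complementary support.

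\section{Preliminaries}

Throughout, $(\T,\otimes,\unit)$ is an essentially small tensor triangulated category with suspension $\Sigma$. Thus $\otimes$ is symmetric monoidal and exact in each variable. We suppress the associativity and unit constraints, and we do not assume that idempotents split. A \emph{thick tensor ideal} is a thick subcategory stable under $x\otimes-$ for all $x\in\T$.

\subsection{Strong generators}

For $g\in\T$, write $\langle g\rangle$ for the thick subcategory generated by $g$. Let $\langle g\rangle_1$ consist of the summands of finite sums of objects $\Sigma^i g$ with $i\in\Z$. For $m>1$, let $\langle g\rangle_m$ consist of the summands of those $b$ which fit into a triangle
\begin{equation}\label{eq:level}
    a\xto{\ j\ } b\xto{\ q\ } c\longrightarrow\Sigma a,
    \qquad a\in\langle g\rangle_{m-1},\quad c\in\langle g\rangle_1.
\end{equation}
A thick subcategory $\Sub$ is \emph{strongly generated} if $\Sub=\langle g\rangle_n$ for some $g\in\Sub$ and $n\geq1$.

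\subsection{Rigidity}\label{sec:rigid}

The category $\T$ is \emph{rigid} if each object $x$ is dualizable. The dual $x^\vee$ then gives a right adjoint $x^\vee\otimes-$ to $x\otimes-$. The unit of this adjunction at $\unit$ is the \emph{coevaluation} $\eta_x\colon\unit\to x^\vee\otimes x$, and one of the triangle identities shows that
\begin{equation}\label{eq:split}
    x\otimes\eta_x\colon x\longrightarrow x\otimes x^\vee\otimes x
    \quad\text{is a split monomorphism.}
\end{equation}
In particular $x^{\otimes k}$ is a summand of $x^{\otimes(k+1)}\otimes x^\vee$ for $k\geq1$. So if some tensor power of $x$ vanishes, then $x=0$.

\subsection{The spectrum}

A proper thick tensor ideal $\cP$ is \emph{prime} if $x\otimes y\in\cP$ forces $x\in\cP$ or $y\in\cP$. The primes are the points of the space $\Spc\T$, in which the sets $\supp x=\{\cP\mid x\notin\cP\}$ form a basis of closed subsets. We use two consequences of Zorn's lemma \cite[Corollaries~2.4 and~2.5]{balmer05}.
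\begin{itemize}
    \item[(P1)] If $\supp x=\varnothing$, then $x^{\otimes k}=0$ for some $k\geq1$.
    \item[(P2)] If $\supp x=\Spc\T$, then the only thick tensor ideal containing $x$ is $\T$.
\end{itemize}

\section{The case of one element in a ring}\label{sec:ring}

This section serves only as a model for the next. Let $R$ be a commutative ring and, for $r\in R$, let $K(r)$ be the cone of $r\colon R\to R$ in the category of perfect complexes.

\begin{prop}
    If $\langle K(r)\rangle=\langle K(r)\rangle_n$ for some $n$, then $V(r)$ is open in $\Spec R$.
\end{prop}

\begin{proof}
    Since $r$ kills the cohomology of $K(r)$, the long exact sequence shows that $r^n$ kills the cohomology of every object of $\langle K(r)\rangle_n$. By the octahedral axiom and the hypothesis, $K(r^{n+1})$ is such an object. Thus $r^n$ kills $R/(r^{n+1})$, which means that $r^n=r^{n+1}h$ for some $h\in R$. From $r^n(1-rh)=0$ we see that every prime contains $r$ or $1-rh$, and no prime contains both. Hence $\Spec R=V(r)\sqcup V(1-rh)$.
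\end{proof}

\section{The general case}\label{sec:main}

\begin{thm}[Steen--Stevenson]\label{thm:main}
    Let $\T$ be an essentially small rigid tensor triangulated category such that $\Spc\T$ is connected, and let $\Sub$ be a strongly generated thick tensor ideal. Then $\Sub=0$ or $\Sub=\T$.
\end{thm}

We first set up the substitutes for $r$ and $K(r^m)$. Given an object $g$ of the rigid category $\T$, choose a triangle
\[
    w\xto{\ \xi\ }\unit\xto{\ \eta_g\ } g^\vee\otimes g\longrightarrow\Sigma w.
\]
As $\eta_g\xi=0$, it follows from \eqref{eq:split} and the symmetry of $\otimes$ that
\begin{equation}\label{eq:zero}
    \xi\otimes g=0.
\end{equation}
For $m\geq1$ write $\xi^m\colon w^m\to\unit$ for the $m$th tensor power of $\xi$, and let $c_m$ be its cone. Note that
\begin{equation}\label{eq:tower}
    \xi^{m+1}=\xi^m\circ(w^m\otimes\xi).
\end{equation}

\begin{lemma}\label{lem:tower}
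    Let $m\geq1$.
    \begin{itemize}
        \item[(a)] Every thick tensor ideal containing $g$ contains $c_m$.
        \item[(b)] We have $\xi^m\otimes x=0$ for every $x\in\langle g\rangle_m$.
    \end{itemize}
\end{lemma}

\begin{proof}
    (a) We have $c_1\cong g^\vee\otimes g$, and the octahedral axiom for \eqref{eq:tower} exhibits $c_{m+1}$ as an extension of $c_m$ by $w^m\otimes c_1$.

    (b) The condition on $x$ passes to finite sums and summands. Since $\Sigma^i g\cong g\otimes\Sigma^i\unit$, the case $m=1$ follows from \eqref{eq:zero}. For $m>1$, take a triangle \eqref{eq:level}. Then $q\circ(\xi\otimes b)=(\xi\otimes c)\circ(w\otimes q)=0$, so $\xi\otimes b=jk$ for some $k\colon w\otimes b\to a$. By induction,
    \[
        \xi^m\otimes b=\xi^{m-1}\otimes(jk)
        =j\circ(\xi^{m-1}\otimes a)\circ(w^{m-1}\otimes k)=0.\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
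    Write $\Sub=\langle g\rangle_n$ and consider the triangle
    \[
        w^{n+1}\xto{\ \xi^{n+1}\ }\unit\xto{\ p\ }c_{n+1}\longrightarrow\Sigma w^{n+1}.
    \]
    Part (a) of the lemma gives $c_{n+1}\in\Sub=\langle g\rangle_n$, so part (b) gives
    \[
        p\circ\xi^n=(\xi^n\otimes c_{n+1})\circ(w^n\otimes p)=0.
    \]
    Hence $\xi^n=\xi^{n+1}h$ for some $h\colon w^n\to w^{n+1}$. By \eqref{eq:zero} and \eqref{eq:tower}, the endomorphism $e=(w^n\otimes\xi)\circ h$ of $w^n$ satisfies
    \[
        e\otimes g=0\qquad\text{and}\qquad \xi^n\circ(1-e)=0.
    \]
    Let $u$ be the cone of $1-e$.

    By the first equation $(1-e)\otimes g$ is the identity, so $u\otimes g=0$. Thus every prime contains $u$ or $g$. Suppose that a prime $\cP$ contains both. Then it contains the cones $u$ and $c_n$ of $1-e$ and $\xi^n$, so these morphisms become invertible in the Verdier quotient $\T/\cP$. Their composite $w^n\to\unit$ is zero by the second equation. Hence $\unit\cong0$ in $\T/\cP$, that is, $\unit\in\cP$, which is impossible. We have shown that
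    \[
        \Spc\T=\supp g\sqcup\supp u.
    \]

    Both sets are closed and $\Spc\T$ is connected, so $\supp g$ is empty or the whole space. In the first case $g=0$ by (P1) and Section~\ref{sec:rigid}, and so $\Sub=0$. In the second case $\Sub=\T$ by (P2).
\end{proof}

\section{Applications}

For the consequences of the theorem for perfect complexes, stable module categories and finite spectra we refer to \cite[Section~5]{ss}. Here we note three things that can be read off from the proof.

\subsection{Objects of large level}

Strong generation was used only to know that $c_{n+1}\in\langle g\rangle_n$. So if $\T$ is rigid with connected spectrum and $\Sub=\langle g\rangle$ is a non-zero proper tensor ideal, then
\[
    c_{n+1}\in\Sub\setminus\langle g\rangle_n\qquad\text{for every }n\geq1.
\]
These explicit objects do in general what Koszul complexes do for noetherian rings in \cite[Section~3]{ss}.

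\subsection{Categories which are not rigid}

The only object that was dualized is $g$. Theorem~\ref{thm:main} therefore remains true without rigidity of $\T$, provided that $\Sub$ has a dualizable strong generator.

\subsection{Splitting off the ideal}

Let $\T$ be rigid and idempotent complete, with arbitrary spectrum. The argument of \cite{ss} shows along the way that a strongly generated thick tensor ideal $\Sub$ is a direct factor of $\T$. This can also be recovered from the object $u$, whose construction did not use connectedness.

Let $\R$ be the thick tensor ideal generated by $u$, and let $s\in\Sub$ and $t\in\R$. From $g\otimes u=0$ we get $s\otimes t=0$. Since $x^\vee$ is always a summand of $x^\vee\otimes x\otimes x^\vee$, also $s^\vee\otimes t=0=t^\vee\otimes s$. By adjunction, all morphisms between $s$ and $t$ vanish. It follows that the objects $s\oplus t$ form a thick tensor ideal. This ideal contains $g\oplus u$, whose support is $\Spc\T$, so (P2) gives $\T\simeq\Sub\oplus\R$.

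\begin{thebibliography}{99}

\bibitem{balmer05}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem{balmer18}
P.~Balmer, \emph{On the surjectivity of the map of spectra associated to a tensor-triangulated functor}, Bull. Lond. Math. Soc. \textbf{50} (2018), 487--495.

\bibitem{biks}
D.~Benson, S.~B. Iyengar and H.~Krause, \emph{Module categories for group algebras over commutative rings}, with an appendix by G.~Stevenson, J. K-Theory \textbf{11} (2013), 297--329.

\bibitem{bvdb}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

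\bibitem{el}
A.~Elagin and V.~Lunts, \emph{Regular subcategories in bounded derived categories of affine schemes}, Sb. Math. \textbf{209} (2018); arXiv:1711.01492.

\bibitem{mathew}
A.~Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem{neeman}
A.~Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. (2) \textbf{171} (2010), 2143--2155.

\bibitem{os}
S.~Oppermann and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Generating the bounded derived category and perfect ghosts}, Bull. Lond. Math. Soc. \textbf{44} (2012); arXiv:1006.3568.

\bibitem{rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{ss}
J.~Steen and G.~Stevenson, \emph{Strong generators in tensor triangulated categories}, Bull. Lond. Math. Soc. \textbf{47} (2015); arXiv:1409.0645.

\end{thebibliography}

\end{document}
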